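\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\tor}{(\C^\times)^n}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\trop}{\mathrm{trop}}
\title{Tropical limit of log-parabolic loci for hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We find the tropical limit of the critical locus of the logarithmic Gauss map for hypersurfaces in $\tor$, in every dimension and for an arbitrary limiting tropical hypersurface. Under an explicit transversality condition, automatic for smooth limits, it is the divisor of an explicit tropical polynomial. We determine exactly when the limit is independent of the family, and we compute it for meromorphic families without assuming transversality.
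\end{abstract}
\maketitle

\section{Introduction}

Let $f=\sum c_mz^m$ be a Laurent polynomial in $n\ge2$ variables whose Newton polytope $\Delta$ has dimension $n$. Put $\theta_i=z_i\,\partial/\partial z_i$. If the hypersurface $V=\{f=0\}\subset\tor$ is non-singular, it carries the \emph{logarithmic Gauss map} (see \cite{Ka})
$$\gamma=(\theta_1f:\dots:\theta_nf):V\to\C P^{n-1}.$$

\begin{definition}
The \emph{log-parabolic locus} $\rho V\subset V$ is the zero scheme of the Jacobian of $\gamma$. For $n=2$ its points are the \emph{log-inflection points}.
\end{definition}

We take tropical limits as in \cite{IKMZ,MR}. A \emph{family} consists of polynomials $f_t=\sum_{m\in\Delta\cap\Z^n}c_{m,t}z^m$ defining non-singular hypersurfaces $V_t$, and of a scaling $\alpha=\alpha(t)$. All limits are taken as $\alpha\to+\infty$. We assume that the limits
$$a_m=\lim\log_\alpha|c_{m,t}|\in\R\cup\{-\infty\}$$
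exist and are finite at the vertices of $\Delta$. Put
$$B=\{m\mid a_m\ne-\infty\},\qquad \ell_m(x)=a_m+\langle m,x\rangle,\qquad F=\max_{m\in B}\ell_m.$$
The tropical polynomial $F$, understood as the collection $(a_m)$, is the \emph{limit} of the family. The images of $V_t$ under $\Log_t(z)=(\log_\alpha|z_i|)_i$ converge to the corner locus $X\subset\R^n$ of $F$, which is dual to a subdivision of $\Delta$. The weight $\omega=\omega(P)$ of a facet $P$ of $X$ is the lattice length of the dual edge. If the subdivision is a unimodular triangulation, $X$ is called \emph{smooth}.

Let $Z$ be a weighted rational polyhedral complex of pure dimension $n-2$. For each $(n-2)$-cell $\tau$ choose monomial coordinates in which $\tau$ is parallel to $\{x_1=x_2=0\}$. We say that $\rho V_t$ \emph{converges tropically} to $Z$ if two conditions hold.
\begin{itemize}
\item Every accumulation point of the sets $\Log_t(\rho V_t)$ lies in $Z$, and every point of $Z$ is a limit of points of these sets.
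\item Let $x\in\tau$ be generic and let $\Log_ts_t\to(x_3,\dots,x_n)$. For large $\alpha$, the number of points of $\rho V_t\cap\{(z_3,\dots,z_n)=s_t\}$ over a small neighborhood of $x$, counted with multiplicity, is the weight of $\tau$.
\end{itemize}
These weights are the usual tropical multiplicities.

Suppose that a piecewise affine function $N$ is given on each facet of $X$. Subdivide $X$ so that $N$ is affine on the cells. In the coordinates chosen for an $(n-2)$-cell $\tau$, each adjacent $(n-1)$-cell $Q$ determines a primitive vector $v_Q\in\Z^2\times0$ pointing from $\tau$ into $Q$. Give $\tau$ the weight $\sum_Q\partial_{v_Q}N$. The closed cells of non-zero weight form the \emph{divisor} $\dv N$.

\begin{definition}
A \emph{simplex} is a set $S\subset B$ of $n+1$ affinely independent points. It is \emph{optimal} at $x$ if it attains the maximum
$$\Phi(x)=\max_S\sum_{m\in S}\ell_m(x).$$
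The \emph{tropical parabolic locus} of $F$ is $\rho F=\dv(\omega\Phi)$. We denote by $\Pi(F)$ the set of points of $X$ with at least two optimal simplices.
\end{definition}

Thus $\rho F$ is the divisor of $\Phi$ on $X$ in the sense of \cite{AR}.

Let $P$ be a facet dual to an edge $e$ with primitive direction $\nu$. A \emph{row} is a non-empty intersection of $B$ with a line parallel to $\nu$. The row through $e$ is again denoted by $e$. Another row is \emph{relevant} if it meets a simplex that is optimal on an open subset of $P$. For $m$ in a row $r$, the functions $\ell_m|_P$ differ by constants. Let $r^+\subset r$ be the set of points giving the largest one. Write these points as $m=m_r+j\nu$ with $\min j=0$, and put
$$f_{r,t}(s)=\sum_{m\in r^+}c_{m,t}\,\alpha^{-a_m}s^j .$$

\begin{definition}
A family is \emph{transverse} if for every facet of $X$
$$\lim\log_\alpha\Bigl|\operatorname{Res}\Bigl(f_{e,t},\ f_{e,t}'\prod_{r\ \mathrm{relevant}}f_{r,t}\Bigr)\Bigr|=0 .$$
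\end{definition}

For $c_{m,t}=\beta_m\alpha^{a_m}$ this says that each $f_e$ has simple roots and shares none with a relevant $f_r$. This holds for generic $\beta$. Such polynomials become non-singular after arbitrarily small perturbations, so every $F$ is the limit of a transverse family. Here is our main result.

\begin{theorem}\label{main}
Let $V_t\subset\tor$ be a family with an arbitrary limit $F$.
\begin{enumerate}
\item[(a)] All accumulation points of $\Log_t(\rho V_t)$ lie in $\Pi(F)$.
\item[(b)] If the family is transverse, then $\rho V_t$ converges tropically to $\rho F$.
\item[(c)] If $\dim\Pi(F)\le n-2$, then every family with limit $F$ is transverse. This is the case whenever $X$ is smooth.
\item[(d)] Suppose that $B$ does not lie on two parallel lines (for $n\ge3$ it never does). Then every point of $\Pi(F)$ is a limit of log-parabolic points of some family with limit $F$. The limit of $\rho V_t$ is the same for all such families if and only if $\dim\Pi(F)\le n-2$.
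\end{enumerate}
\end{theorem}

By (d), a formula covering non-transverse families must use more than $F$. Call a family \emph{meromorphic} if $t\in\C$, $\alpha=|t|$, and the $c_{m,t}$ are meromorphic at $t=\infty$. Viro polynomials in $1/t$ are of this kind. Monomial coordinates $(z_1,w)$ are \emph{adapted} to a facet $P$ if $P\subset\{x_1=\lambda\}$ for some $\lambda$. We then identify $P$ with its projection to $\R^{n-1}$. We shall see that over each open cell of a finite subdivision of $P$, a meromorphic family splits into branches
\begin{equation}\label{branch}
z_1=t^\lambda e^{u^i},\qquad u^i=\sum_k u^i_k(t)\,w^k,\qquad i=1,\dots,\omega,
\end{equation}
where the $u^i$ are series in fractional powers of $t$ and $w$. For such a series $g=\sum g_{jk}t^jw^k$ put $g^{\trop}(x)=\max\{j+\langle k,x\rangle\mid g_{jk}\ne0\}$. Put also
$$\Phi_i(x)=\max_S\sum_{k\in S}\bigl(\deg_tu^i_k+\langle k,x\rangle\bigr),$$
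where $S$ runs over the bases of $\R^{n-1}$ made of exponents $k$ with $u^i_k\neq0$.

\begin{theorem}\label{general}
Let $V_t$ be any meromorphic family such that $\rho V_t$ contains no component of $V_t$. Then $\rho V_t$ converges tropically to $\dv N$, where
$$N=(n+1)\,\omega F+(n+1)\sum_{i\ne j}\bigl(e^{u^i}-e^{u^j}\bigr)^{\trop}+\sum_i\Phi_i .$$
\end{theorem}

\begin{remark}
For $n=2$ and smooth $X$, Theorem \ref{main} is the theorem of Mikhalkin and Renaudineau \cite[Theorem 3]{MR}: two log-inflection points tend to the midpoint of each bounded edge. Lang and Renaudineau \cite[Theorem C]{LR} extended it to plane curves given by Log non-degenerate Viro polynomials with arbitrary subdivisions. They also found examples with a limit at one third of an edge, and suggested that non-generic Viro polynomials could be treated. We know of no earlier result for $n\ge3$. Ordinary inflection points of plane curves are studied in \cite{BL}. The set $\Pi(F)$ is an analogue of the tropical singular locus of \cite{DT,MMS}. When $\dim\Pi(F)=n-1$, we do not list all the complexes that occur as limits for a given $F$.
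\end{remark}

\section{The case of smooth limits and the case of curves}

A \emph{wall} of a face of $X$ is a face of codimension one in it. For a wall $G$ of a facet $P$, let $d_G:P\to\R_{\ge0}$ be the lattice distance to the affine span of $G$. Put
$$\delta_P=\min\,(d_{G_1}+\dots+d_{G_{n-1}}),$$
the minimum being taken over walls with linearly independent conormals.

\begin{proposition}\label{smooth}
If $X$ is smooth, then $\dim\Pi(F)\le n-2$, and $\rho F$ is the closure of the union of the corner loci of the functions $\delta_P$ in the open facets. The weights are the jumps of slope of $\delta_P$.
\end{proposition}

\begin{example}
For $n=2$, $\delta_P$ is the distance to the nearest end of the edge $P$, and we get the midpoints with weight $2$. For $n=3$, a facet that is a parallelogram carries its two midlines with weight $2$. A triangular facet carries the three segments from its barycenter to the midpoints of its sides, with weight $1$.
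\end{example}

We can also say exactly when $X$ alone determines the limit. Let $F_X$ be obtained from $F$ by raising all $a_m$, $m\in\Delta\cap\Z^n$, as far as possible without changing the function $F$.

\begin{corollary}\label{rigid}
Suppose that $\Delta$ is not a parallelogram with only four lattice points. The tropical limit of $\rho V_t$ is the same for all families converging to the weighted hypersurface $X$ if and only if
\begin{itemize}
\item[(R)] at a generic point of each facet of $X$, the optimal simplex of $F_X$ is unique and consists of vertices of the dual subdivision.
\end{itemize}
For $n=2$, condition {\rm(R)} holds if and only if $X$ is smooth.
\end{corollary}

The parallelogram is a true exception: the log-inflection points of a non-singular curve $a+bz+cw+dzw=0$ satisfy $z^2=ac/(bd)$ and $w^2=ab/(cd)$. For $n\ge3$, (R) is weaker than smoothness. It holds, for instance, for the fan dual to the convex hull of $0,e_1,e_2,e_3,e_1+e_2+e_3$, since no two segments joining these five points are parallel.

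\begin{example}
Let $f_t=1+z+w^{-2}+t^{-s}w^{-1}+t^{-1}w$ with $s\ge0$ and $\alpha=t$. The curve $X$ does not depend on $s$. On its edge $\{0\}\times[0,1]$ we have $\Phi=-\min(2x,s+x,1-x)$. For $0<s<1/3$ this gives one point at $s$ and two at $(1-s)/2$. For $s\ge1/3$ it gives three points at $1/3$.
\end{example}

A meromorphic family of plane curves is \emph{non-degenerate} if, for each polygon $\sigma$ of the subdivision, the leading terms define a non-singular curve $C_\sigma$ transverse to the boundary of the toric surface of $\sigma$.

\begin{corollary}\label{viro}
Consider a non-degenerate family and a bounded edge $E$ whose ends $v,v'$ are dual to $\sigma,\sigma'$. Let $p_i,q_i$, $1\le i\le\omega(E)$, be the local degrees of the logarithmic Gauss maps of $C_\sigma$ and $C_{\sigma'}$ at their $i$-th common point. Then the limit of $\rho V_t$ in the interior of $E$ is a sum of effective divisors $D_i$, where $D_i$ has degree $p_i+q_i$ and barycenter $(p_iv+q_iv')/(p_i+q_i)$. If $p_i=q_i=1$, then $D_i$ is twice the midpoint.
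\end{corollary}

The hypothesis of \cite[Theorem C]{LR} forces $p_i=q_i=1$ for all $i$.

\section{Tropical limit of a divisor on a hypersurface}

Take coordinates adapted to a facet $P$, a compact set $K$ in the interior of $P$, and a small $\eta>0$. Let $\Log_tw\in K$ and let $\alpha$ be large. On each of the circles $\log_\alpha|z_1|=\lambda\pm\eta$ one term of $f_t$ dominates, and these two terms correspond to the ends of the dual edge. By Rouch\'e's theorem $f_t(\cdot,w)$ has $\omega$ roots $z^1(w),\dots,z^\omega(w)$ between the circles. Since $\eta$ is arbitrary, $\log_\alpha|z^i|\to\lambda$. For Laurent polynomials $h_t$ put
$$\Nm h_t(w)=\prod_ih_t(z^i(w),w).$$
The next statement is a form of the tropical Poincar\'e--Lelong formula.

\begin{proposition}\label{count}
Let $N$ be affine on each open $(n-1)$-cell of a finite rational subdivision of $X$. Suppose that on each such cell, in all adapted coordinates, $\log_\alpha|\Nm h_t(w)|-N(\Log_tw)\to0$ locally uniformly. Then $Z_t=\{f_t=h_t=0\}$ converges tropically to $\dv N$.
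\end{proposition}

\begin{proof}
For large $\alpha$, the function $\Nm h_t$ has no zeros over a compact subset of an open cell. So all accumulation points of $\Log_tZ_t$ lie in the $(n-2)$-skeleton.

Let $x$ be interior to an $(n-2)$-cell $\tau$. Cut $V_t$ by a slice $(z_3,\dots,z_n)=s_t$ as in the introduction. Near $x$, the image of the resulting curve under $\Log_t$ approaches the union of the rays $x+\R_{\ge0}v_Q$. For each $Q$ make a monomial change of $(z_1,z_2)$ so that $v_Q=(0,1,0,\dots,0)$. The new coordinates are adapted to $Q$. Truncate the curve near this ray along $\log_\alpha|z_2|=x_2+\varepsilon$.

We obtain a compact curve with boundary. Apply the argument principle on the normalizations of its components, counted with their multiplicities. The number of zeros of $h_t$ on the curve is then the sum over $Q$ of the winding numbers of $z_2\mapsto\Nm h_t(z_2,s_t)$. Each winding number is an integer, equal to the slope of the circular mean of $\log|\Nm h_t|$ with respect to $\log|z_2|$. So it equals $\partial_{v_Q}N$ for large $\alpha$. Hence the number of zeros is the weight of $\tau$. By the first paragraph they all tend to $x$.

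In particular, all points of $\dv N$ are limit points. No interior point of a cell of weight zero is an accumulation point, as we may choose the slices through the approximating points.

Suppose finally that $z_t\in Z_t$ and $\Log_tz_t\to x\notin\dv N$ along a subfamily. Then $n\ge3$, and all accumulation points in a small closed ball $U$ around $x$ lie in the $(n-3)$-skeleton. Shrinking $U$, choose a rational $3$-dimensional subspace $\Lambda$ such that $x+\Lambda$ meets this skeleton in $U$ only at $x$. The coset through $z_t$ of the corresponding subtorus meets $Z_t$ in a set given by two equations. This set contains an irreducible algebraic curve through $z_t$. The image of that curve under $\Log_t$ is connected and unbounded, so it meets $\partial U$. This gives an accumulation point in $\partial U\cap(x+\Lambda)$, a contradiction.
\end{proof}

\section{Properties of the logarithmic Hessian}

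Let $\theta_0$ be the identity and put $H=\det(\theta_i\theta_jf)_{0\le i,j\le n}$. We write $H_t$ when $f=f_t$. Suppose that $V$ is locally the graph $\log z_1=u(w)$. Multiplying $f$ by a function $g$ multiplies $H|_V$ by $g^{n+1}$. Comparing $f$ with $\log z_1-u$, we get
\begin{equation}\label{graph}
H|_V=(-1)^n(\theta_1f)^{n+1}\det(\theta_i\theta_ju)_{2\le i,j\le n}.
\end{equation}
The last determinant is, up to sign, the Jacobian of $\gamma$. Hence $\rho V=\{f=H=0\}$.

Put $y_m=c_mz^m$ and $\hat m=(1,m)$. The matrix defining $H$ is $\sum y_m\hat m\hat m^T$, and the Cauchy--Binet formula gives
\begin{equation}\label{CB}
H=D(y):=\sum_{|S|=n+1}[S]^2\prod_{m\in S}y_m,\qquad [S]=\det(\hat m)_{m\in S}.
\end{equation}
This expansion is classical, and $D$ is known as a configuration polynomial. See \cite{GST} for its role in the ramification of toric moment maps.

We use the greedy description of optimal bases from matroid theory.
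\begin{itemize}
\item[(G)] \emph{A simplex $S$ is optimal at $x$ if and only if, for every $c$, it contains an affine basis of $B_c=\{m\in B\mid\ell_m(x)\ge c\}$.}
\end{itemize}
Indeed, for very negative $c_0$ the sum $\sum_S\ell_m(x)$ equals $\int_{c_0}^\infty|S\cap B_c|\,dc$ up to a constant, and all the bounds $|S\cap B_c|\le\operatorname{rank}B_c$ can be attained at once. It follows that a point in the affine span of points of strictly higher level $\ell_m(x)$ lies in no optimal simplex. Also, all optimal simplices have the same number of points on each level.

Subdivide $X$ by all the hyperplanes $\ell_m=\ell_{m'}$. Let $Q$ be an open $(n-1)$-cell in the facet dual to $e$. On $Q$ each level lies in one row, and the top level is $e^+$. A lower level raises the rank by at most one, and can do so only if it has the form $r^+$. By (G) there are relevant rows $r_1,\dots,r_{n-1}$ with the following property.
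\begin{itemize}
\item[(G$'$)] \emph{The optimal simplices on $Q$ consist of any two points of $e^+$ and any one point from each $r_i^+$.}
\end{itemize}

\begin{proposition}\label{estimate}
Let the family be transverse, let $z_t\in V_t$, and let $\Log_tz_t\to x\in Q$. Then $\log_\alpha|H_t(z_t)|\to\Phi(x)$.
\end{proposition}

\begin{proof}
Put $s=\alpha^{-\langle\nu,x\rangle}z_t^\nu$ and $\mu_r=\alpha^{a_{m_r}}z_t^{m_r}$. Then $|s|=\alpha^{o(1)}$, $|\mu_r|=\alpha^{\ell_{m_r}(x)+o(1)}$ and $\sum_{r^+}y_m=\mu_rf_{r,t}(s)$. The equation $f_t(z_t)=0$ gives $|f_{e,t}(s)|\le\alpha^{-\varepsilon}$ for some $\varepsilon>0$.

Write the resultant as a combination of its two arguments. At $s$ the multipliers have size at most $\alpha^{o(1)}$. So transversality shows that $|f_{e,t}'(s)|$ and all $|f_{r_i,t}(s)|$ equal $\alpha^{o(1)}$.

If an optimal simplex $S$ contains $m_e+j\nu$ and $m_e+j'\nu$, then $[S]^2=\kappa(j-j')^2$, with $\kappa>0$ independent of $S$. By (G$'$), the optimal terms of (\ref{CB}) add up to
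$$\kappa\,\mu_e^2\bigl(f_{e,t}\,\theta^2f_{e,t}-(\theta f_{e,t})^2\bigr)(s)\prod_i\mu_{r_i}f_{r_i,t}(s),\qquad\theta=s\frac d{ds}.$$
This has modulus $\alpha^{\Phi(x)+o(1)}$. The other terms are smaller by a positive power of $\alpha$.
\end{proof}

\begin{remark}
Let $n=2$ and let $f_t$ be supported on $B$, as it is for smooth $X$. Far out on a ray of $X$, each difference $\ell_m-\ell_{m'}$ is zero or bounded away from zero, so the estimate is uniform there. Hence no log-inflection point of a transverse family escapes to infinity, and the convergence holds in the Hausdorff metric, as in \cite{MR}.
\end{remark}

To construct families with a prescribed log-parabolic point, put $L(y)=\sum_By_m$ and $W=\{L=D=0\}\subset(\C^\times)^B$. Let $\nabla$ be the closure of the set of $y$ for which $V_y=\{\sum y_mz^m=0\}$ is singular. By Bertini's theorem $\nabla$ is a proper subvariety. It is invariant under the action $y\mapsto(y_mz^m)$ of $\tor$.

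\begin{proposition}\label{components}
If an irreducible component $W'$ of $W$ lies in $\nabla$, then $B$ lies on two parallel lines, and the sum of the $y_m$ over each line vanishes on $W'$.
\end{proposition}

\begin{proof}
The action maps $W'\times\tor$ to $\nabla$, and $W'$ has codimension at most $2$. So all components of the fibres of this map have dimension at least $n-1$. Hence for $y\in W'$ the Hessian $H$ vanishes on a component $Y$ of $V_y$ through $\mathbf 1=(1,\dots,1)$. For general $y\in W'$ this point is non-singular, because singularity at $\mathbf 1$ imposes $n+1\ge3$ independent linear conditions.

So the ordinary Gauss map of $\log Y$ is degenerate. The general fibres of a degenerate Gauss map are open subsets of affine subspaces of positive dimension \cite[\S2]{GH}. Taking exponentials and Zariski closures, we see that a general point of $Y$ lies on a coset of a one-dimensional subtorus contained in $Y$. There are countably many subtori, so one of them, with direction $v$, preserves $Y$. It is then contained in $Y$, and therefore the sum of the $y_m$ over each level set of $\langle v,\cdot\rangle$ vanishes. By countability again, one $v$ works for all $y\in W'$.

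Since $W'$ has codimension at most $2$, there are exactly two level sets. In suitable coordinates, and up to a monomial, $\sum y_mz^m=p+z_n^kq$ with $p,q$ independent of $z_n$. Moreover $W'=\{p(\mathbf 1)=q(\mathbf 1)=0\}$. So $p$ and $q$ are not monomials, and $\nabla$ contains every pair $(p,q)$ with a common zero in the torus. By Bernstein's theorem \cite{Be} a generic pair has such a zero, unless the two Newton polytopes are parallel segments. As $\nabla$ is proper, they are.
\end{proof}

\begin{proposition}\label{lift}
Let $x\in\Pi(F)$. Exclude the case where $B$ lies on two parallel lines, on each of which $\max\ell_m(x)$ is attained at least twice. Then there is a family with limit $F$ and $\alpha=t$ such that $(t^{x_1},\dots,t^{x_n})\in\rho V_t$.
\end{proposition}

\begin{proof}
Let $\sigma=\{m\in B\mid\ell_m(x)=F(x)\}$, so that $|\sigma|\ge2$. Put $L_x=\sum_\sigma y_m$, and let $D_x$ be the sum of the optimal terms of $D$. By (G), the optimal simplices are the unions $S_1\cup S_2$, where $S_1$ is any affine basis of $\sigma$ and $S_2\subset B\setminus\sigma$ ranges over a collection independent of $S_1$. The determinant $[S_1\cup S_2]$ is block triangular in a suitable basis, so $D_x=D_\sigma D'$. Here $D'$ does not involve the variables of $\sigma$, and $D_\sigma$ is the determinant of the quadratic form $\sum_\sigma y_m\varphi(m)^2$ on the affine functions $\varphi$ on the span of $\sigma$. Setting the variables outside one $S_1$ to zero turns $D_\sigma$ into a non-zero monomial, but not $L_x$. Hence $L_x$ and $D_x$ are coprime.

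We claim that they have a common zero $\bar y\in(\C^\times)^B$. This is clear if $D'$ is not a monomial. Otherwise $\sigma$ is affinely dependent, since $x\in\Pi(F)$. Choose a relation $\sum_\sigma b_m\hat m=0$ with maximal support $\sigma'$. If $\sigma'=\sigma$, take $\bar y_m=b_m$ on $\sigma$ and $\varphi=1$. If not, the vectors $\hat m$, $m\in\sigma\setminus\sigma'$, are independent modulo the span of the others. So there is an affine function $\varphi$ that vanishes on $\sigma\setminus\sigma'$ and takes distinct non-zero values on $\sigma'$. Adding a generic constant to these values, we get $\sum_{\sigma'}b_m/\varphi(m)\ne0$. Put $\bar y_m=b_m/\varphi(m)$ on $\sigma'$, and choose the other coordinates non-zero with $L_x(\bar y)=0$. In both cases $\varphi$ lies in the kernel of the quadratic form, which proves the claim.

As $t\to+\infty$, the polynomials $t^{-F(x)}L(t^{\ell_m(x)}y_m)$ and $t^{-\Phi(x)}D(t^{\ell_m(x)}y_m)$ tend to $L_x$ and $D_x$. On a general $2$-plane through $\bar y$, the point $\bar y$ is an isolated common zero of $L_x$ and $D_x$, so it persists under perturbation. We obtain $y(t)\to\bar y$ with $(t^{\ell_m(x)}y_m(t))\in W$.

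By Proposition \ref{components} and our hypothesis, for large $t$ this point lies on no component of $W$ contained in $\nabla$. After moving it arbitrarily little inside $W$, we may assume that it is outside $\nabla$. Now take $c_{m,t}=t^{a_m}y_m(t)$ for $m\in B$, and $c_{m,t}=0$ otherwise.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{general}, Proposition \ref{smooth} and Corollaries \ref{rigid} and \ref{viro}}

\begin{proof}[Proof of Proposition \ref{smooth}]
Let $x$ be interior to the face of $X$ dual to a cell $\sigma$, and put $d_m=F-\ell_m$. Call a vertex $v\notin\sigma$ a \emph{neighbor} if $\sigma\cup\{v\}$ spans a cell. Neighbors correspond to the walls of the face. By unimodularity, $d_v$ is the lattice distance to the corresponding wall.

Let $m\notin\sigma$ be a lattice point of $\Delta$ that is not a neighbor. The segment from the barycenter of $\sigma$ to $m$ starts inside a maximal cell $T\supset\sigma$. Write $m=\sum_{v\in T}k_vv$ with $\sum k_v=1$. The $k_v$ are integers, and $k_v\ge0$ for $v\notin\sigma$. Since $m\notin T$, we have $a_m<\sum k_va_v$, that is,
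$$d_m(x)>\sum_{v\in T\setminus\sigma}k_vd_v(x).$$
So $d_m(x)>d_v(x)$ whenever $k_v\ne0$, and by (G) the point $m$ is in no optimal simplex. Thus the optimal simplices consist of the vertices of $\sigma$ and of neighbors.

Distinct neighbors give distinct functions $d_v$ on the face. So the optimal simplex is unique at a generic point of every face of $X$, and $\dim\Pi(F)\le n-2$. Near a generic point of an $(n-2)$-face, $\Phi$ is therefore affine on $\R^n$, and the face has weight zero by the balancing condition. Finally, on a facet $P$ we have shown that $\Phi=(n+1)F-\delta_P$, and $F$ is affine on $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) Accumulation points lie in $X$. Near a point with a single optimal simplex, one term of (\ref{CB}) dominates, so $H_t\ne0$.

(b) By Proposition \ref{estimate}, we may apply Proposition \ref{count} to $h_t=H_t$ and $N=\omega\Phi$.

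(c) By (G$'$), each $e^+$ has two points and each relevant $r^+$ has one. The resultant is then a non-zero monomial in the numbers $c_{m,t}\alpha^{-a_m}$, which have modulus $\alpha^{o(1)}$. For smooth $X$ use Proposition \ref{smooth}.

(d) The first statement is Proposition \ref{lift}. If $\dim\Pi(F)\le n-2$, apply (b) and (c). Otherwise choose $x\in\Pi(F)\setminus\rho F$. It is a limit point for some family, but not for a transverse one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
We first construct the branches (compare \cite{Mc}). Take coordinates adapted to $P$. By hypothesis, the resultant $R$ of $f_t$ and $H_t\,\theta_1f_t$ with respect to $z_1$ is a non-zero Laurent polynomial in $w$ with meromorphic coefficients. The corner locus of $R^{\trop}$ cuts $P$ into finitely many convex cells. Let $K$ be open, convex and relatively compact in an open cell $Q$. For large $t_0$, $R$ has no zeros on
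$$\Omega=\{(t,w)\mid |t|>t_0,\ \Log_tw\in K\}.$$
This is a Reinhardt domain with convex logarithmic image. The roots $z^i$ are distinct on $\Omega$, so they are holomorphic in $t^{1/M}$ and $w^{1/M}$ for some $M$. As $t\to\infty$, each $t^{-\lambda}z^i$ tends to a non-zero root of the polynomial formed by the leading coefficients on $e^+$. Its logarithm $u^i$ is thus holomorphic and tends to a constant. This gives (\ref{branch}).

Let $g$ be holomorphic on this cover of $\Omega$, with $|g|\le|t|^C$. By Cauchy's inequalities its exponents satisfy $j+\langle k,x\rangle\le C$ on $K$. So locally on $K$ only finitely many of these affine functions exceed a given number $c$, and the other terms add up to $O(|t|^c)$. Hence $\log_{|t|}|g|\to g^{\trop}$ wherever the maximum is attained once, and $g\mapsto g^{\trop}$ turns products into sums. If $g$ has no zeros, then $g^{\trop}$ is affine by the argument principle, and the convergence is locally uniform on $K$. This applies to the restriction $H^i$ of $H_t$ to the $i$-th branch.

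We compute $(H^i)^{\trop}$ from (\ref{graph}). The quotient $f_t/\prod_j(t^{-\lambda}z_1-e^{u^j})$ has no zeros or poles between the circles $\log_{|t|}|z_1|=\lambda\pm\eta$. It has modulus $|t|^{F+O(\eta)}$ on both circles, and hence between them. Letting $\eta\to0$, we find that on the $i$-th branch
$$(\theta_1f_t)^{\trop}=F+\sum_{j\ne i}\bigl(e^{u^i}-e^{u^j}\bigr)^{\trop}.$$
By the Cauchy--Binet formula,
$$\det(\theta_a\theta_bu^i)=\sum_S\det(S)^2\prod_{k\in S}u^i_k(t)w^k.$$
Outside countably many hyperplanes, the numbers $\deg_tu^i_k+\langle k,x\rangle$ are distinct. They tend to $-\infty$ as $|k|\to\infty$. By the linear version of (G), a single basis $S$ then attains $\Phi_i(x)$, so its leading term cannot cancel. By continuity the determinant has tropicalization $\Phi_i$. Summing over $i$, we get $\log_{|t|}|\Nm H_t|\to N$ on $Q$, and $N$ is affine there.

This limit is the same in all adapted coordinates. Indeed, in logarithmic coordinates a connected component of $V_t$ over $K$ is the quotient of an almost flat graph by a sublattice of finite index in the lattice parallel to $P$. In any adapted coordinates, the number of roots $z^i(w)$ on this component equals that index. On the component, $\log_{|t|}|H_t|$ tends to a single affine function. Proposition \ref{count} now gives the theorem.
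\end{proof}

\begin{proof}[Proof of Corollary \ref{rigid}]
Up to a monomial factor, any $F$ defining $X$ is obtained from $F_X$ by lowering coefficients at points that are not vertices of the subdivision. Under (R), this does not change the optimal simplex at a generic point of $X$. So $\Phi|_X$ is unchanged, and Theorem \ref{main}(b,c) applies.

Suppose that (R) fails on an open subset $U$ of a facet, and let $x\in U$. Lower all non-vertex coefficients of $F_X$ by the same amount $c\ge0$. For large $c$, the optimal simplices at $x$ consist of vertices. So for some $c\geq0$ there are two optimal simplices at $x$. By Proposition \ref{lift}, outside the case excluded there, $x$ is a limit point for some family. Since $\dim U=n-1$, the limit depends on the family.

Now let $n=2$. A smooth curve satisfies (R) by Proposition \ref{smooth}. Let $\sigma$ be a polygon of the subdivision other than a unimodular triangle, and let $e$ be any of its edges. We claim that (R) fails on the edge dual to $e$, near the vertex dual to $\sigma$. There the optimal simplices consist of two lattice points of $e$ and one lattice point of $\sigma$ at height one over $e$; such a point exists because $\sigma$ has a unimodular triangulation. If (R) held there, we could take $e=[(0,0),(1,0)]$, with $(0,1)$ a vertex of $\sigma$ and its only lattice point at height one. The polygon $\sigma$ has a further lattice point $(a,b)$ with $b\ge2$. If $a\ge1$ then $(1,1)\in\sigma$. If $a\le-b$ then $(-1,1)\in\sigma$. In the remaining case $(0,1)$ lies in the convex hull of $e$ and $(a,b)$. Each case is a contradiction, which proves the claim. So (R) is equivalent to smoothness.

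It remains to avoid the case excluded in Proposition \ref{lift}. Suppose that $\Delta\cap\Z^2$ lies on two parallel lines, with at least two points on each. By the assumption on $\Delta$, this pair of lines is unique. Choose an edge $e$ of $\sigma$ joining the two lines, and take $U$ in the dual edge. Then $\max\ell_m(x)$ is attained only once on each line.
\end{proof}

\begin{proof}[Proof of Corollary \ref{viro}]
For large $|t|$ the curve $V_t$ is non-singular and transverse to the toric boundary \cite{Vi}, hence irreducible. So Theorem \ref{general} applies. Rescale the coordinates by powers of $t$ so that $E=\{0\}\times[0,l]$ and $v=(0,0)$. The functions $e^{u^i}$ tend to distinct constants. Hence the exponents $k$ are integers, and $N=3\omega F+\sum\Phi_i$ on $E$. Let $D_i$ be the divisor of corners of the convex function $\Phi_i$.

Since $u^i$ is bounded, its terms $t^jw^k$ satisfy $j\le0$ and $j+kl\le0$. Taking the top degree in $t$ in the equation $f_t(e^{u^i},w)=0$, we see that the terms with $j=0$ give the expansion of $\log z_1$ on the $i$-th branch of $C_\sigma$ in the local parameter $1/w$. The first non-constant one has $k=-p_i$. As $j\in\frac1M\Z$, it follows that $\Phi_i=-p_ix$ near $0$. Likewise $\Phi_i=q_i(x-l)$ near $l$.

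Thus $D_i$ consists of $p_i+q_i$ points $\xi$. The equality $0=\Phi_i(l)=-p_il+\sum_\xi(l-\xi)$ gives $\sum\xi=q_il$, which is the stated barycenter. The exponent $k=0$ is not a basis of $\R$, so $\Phi_i$ never has slope zero. For $p_i=q_i=1$ it therefore has a single corner.
\end{proof}

\end{document}
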